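\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\mr}{\operatorname{minrank}}

\begin{document}
\title{Hardness of vertex and edge connectivity for~alternating matrix spaces and $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Qiao extended the vertex and edge connectivity of graphs to parameters $\kappa$ and $\lambda$ of alternating matrix spaces and of $p$-groups of class two and exponent $p$, and asked for the complexity of computing them. An algorithm of Wilson tests efficiently whether the parameters are zero.

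We show that testing whether either parameter is at most one is NP-hard over every field. Our main result is that the parameters remain hard when time polynomial in the order of the group is allowed. Under the Exponential Time Hypothesis, neither can be computed from the multiplication table of a $p$-group $P$ in time $|P|^{O((\log|P|)^{1/3-\varepsilon})}$ for any $\varepsilon>0$. The proof encodes a formula with $\nu$ clauses by a matrix space whose matrices have only $\nu^{3/4+o(1)}$ rows.
\end{abstract}

\section{Introduction}

Many notions of graph theory have counterparts that do not depend on a choice of basis. The link goes back to Tutte~\cite{Tut47} and Lov\'asz~\cite{Lov89}: a graph is represented by the linear span of the alternating matrices $E_{ij}-E_{ji}$, where $ij$ ranges over its edges. Matchings then correspond to matrices of large rank. Bei, Chen, Guan, Qiao and Sun~\cite{BCGQS21} showed that independent sets and colorings correspond to isotropic subspaces and to decompositions into such subspaces. By a construction of Baer~\cite{Bae38}, these notions also have a meaning for $p$-groups of class two and exponent $p$.

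Li and Qiao~\cite{LQ20} carried out this program for connectivity. An alternating matrix space is disconnected if a change of basis makes all its matrices block-diagonal with the same two blocks. Its vertex connectivity $\kappa$ is the least number of dimensions that must be removed from the underlying vector space to disconnect it. Its edge connectivity $\lambda$ is the least number of dimensions that must be removed from the matrix space itself. For the space associated with a graph, these are the usual vertex and edge connectivity. For a $p$-group, they measure the distance from being a central product.

The main open problem of Li and Qiao~\cite[Section 1.3]{LQ20} is the complexity of computing $\kappa$ and $\lambda$. There are reasons to hope for efficient algorithms. Both graph parameters are computable in polynomial time, and Wilson~\cite{Wil09} gave a randomized polynomial-time algorithm that decides whether $\kappa=\lambda=0$ over finite fields of odd order. To our knowledge, no hardness result for either parameter has been known.

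The problem can be posed for two kinds of input. A space of dimension $m$ of $n\times n$ matrices can be given by a basis, or the associated group of order $p^{n+m}$ can be given by its multiplication table. The second input is exponentially longer, and this can help a great deal. For example, a recent preprint~\cite{Iso26} gives a polynomial-time isomorphism test for groups given by their tables. We answer the question for both kinds of input.
\begin{itemize}
\item If a basis is given, it is NP-hard to decide whether $\kappa\le1$ and whether $\lambda\le1$ (Corollary~\ref{cor:np}). So the analogues of finding a cut vertex and a bridge are already intractable.
\item If the multiplication table is given, neither parameter can be computed in polynomial time unless the Exponential Time Hypothesis fails (Corollary~\ref{cor:groups}).
\end{itemize}

The first result has a short proof, and it says nothing about the second setting. Indeed, running Wilson's algorithm for all choices of the $k$ removed dimensions tests whether $\kappa(P)\le k$ or $\lambda(P)\le k$ in time $|P|^{O(k+1)}$. Even a reduction from 3-SAT with $n+m$ linear in the size of the formula would not exclude time polynomial in $|P|$. We therefore have to store a superlinear number of bits in the choice of a subspace, and to check a formula on these bits without increasing the dimension by much.

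\subsection{Statement of results}

For a non-zero linear space $\cL$ of matrices, let $\mr(\cL)$ be the least rank of a non-zero matrix in $\cL$. Our first theorem shows that both connectivities generalize this quantity.

\begin{theorem}\label{thm:minrank}
Let $\FF$ be any field. Given a basis of a non-zero space $\cL$ of square matrices over $\FF$, one can construct with polynomially many field operations a basis of an alternating matrix space $\cA$ with $\kappa(\cA)=\lambda(\cA)=\mr(\cL)$.
\end{theorem}

\begin{corollary}\label{cor:np}
Over every field, it is NP-hard to decide whether $\kappa(\cA)\le1$, and it is NP-hard to decide whether $\lambda(\cA)\le1$. Over every fixed finite field, both problems are NP-complete, and neither parameter can be approximated within a constant factor in polynomial time unless $\mathrm{P}=\mathrm{NP}$.
\end{corollary}

The next theorem is the main result of the paper. A $3$-CNF formula has exactly three literals in each clause.

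\begin{theorem}\label{thm:main}
Fix a prime power $q$. There is a polynomial-time algorithm that, given a $3$-CNF formula with $\nu$ clauses, outputs an integer $k$ and a basis of an $m$-dimensional space $\cA$ of alternating $n\times n$ matrices over $\FF_q$ such that
\begin{itemize}
\item $n\le\nu^{3/4}2^{O(\sqrt{\log\nu})}$ and $m\le\nu^{1/2}2^{O(\sqrt{\log\nu})}$,
\item $k\le\kappa(\cA)\le2k$ and $\lambda(\cA)=\kappa(\cA)+1$, and
\item $\kappa(\cA)=k$ if and only if the formula is satisfiable.
\end{itemize}
\end{theorem}

The Exponential Time Hypothesis (ETH) asserts that 3-SAT cannot be solved in time subexponential in the number of variables. By the sparsification lemma~\cite{IPZ01}, it implies that there is no algorithm running in time $2^{o(\nu)}$ on formulas with $\nu$ clauses.

\begin{corollary}\label{cor:groups}
Assume ETH and fix $0<\varepsilon\le1/3$.
\begin{itemize}
\item For every prime power $q$, neither $\kappa$ nor $\lambda$ of an $m$-dimensional space of alternating $n\times n$ matrices over $\FF_q$ can be computed in time $2^{O((n+m)^{4/3-\varepsilon})}$.
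\item For every odd prime $p$, neither $\kappa(P)$ nor $\lambda(P)$ can be computed from the multiplication table of a $p$-group $P$ of class two and exponent $p$ in time $|P|^{O((\log|P|)^{1/3-\varepsilon})}$.
\end{itemize}
\end{corollary}

Exhaustive search computes both parameters in time $q^{O(n^2)}$, which is $|P|^{O(\log|P|)}$ for groups. Hence, under ETH, the complexity in the table model is quasi-polynomial and not polynomial. We do not determine the optimal exponent of $n+m$, which lies between $4/3$ and $2$.

\subsection{Structure of the paper}

Section~\ref{sec:notation} contains the definitions and a lemma used in both reductions. Theorem~\ref{thm:minrank} and Corollary~\ref{cor:np} are proved in Section~\ref{sec:np}. In Section~\ref{sec:programs}, we express a formula with $\nu$ clauses as a rank minimization problem for matrices of order $\nu^{1/2+o(1)}$. In Section~\ref{sec:connectivity}, we turn this problem into a question about connectivity, and we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:groups}.

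\section{Notation}\label{sec:notation}

It is convenient to work with bilinear maps. Let $\varphi:V\times V\to U$ be a bilinear map over a field $\FF$ that is \emph{alternating}, i.e., $\varphi(v,v)=0$ for all $v$. The alternating matrix space associated with $\varphi$ consists of the forms $\mu\circ\varphi$, where $\mu$ is a linear functional on $U$. Its matrices have $\dim V$ rows, its dimension is at most $\dim U$, and a basis of it can be found by Gaussian elimination. A \emph{component} of $\varphi$ is the composition of $\varphi$ with a linear map defined on $U$.

A \emph{separation} is a pair $(W_1,W_2)$ of non-zero subspaces of $V$ with $W_1\cap W_2=0$. Its \emph{deficiency} is the codimension of $W_1+W_2$ in $V$. Its \emph{cut space} is the linear span of the vectors $\varphi(v,v')$ with $v\in W_1$ and $v'\in W_2$. Its \emph{order} is the sum of the deficiency and the dimension of the cut space. The two parameters are defined as follows.
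\begin{itemize}
\item $\kappa(\varphi)$ is the least deficiency of a separation whose cut space is zero. It is $\dim V-1$ if there is no such separation.
\item $\lambda(\varphi)$ is the least dimension of the cut space of a separation whose deficiency is zero.
\end{itemize}
In particular, each parameter is the order of a separation, apart from the exceptional case for $\kappa$, which will not arise. Neither parameter changes when $U$ is replaced with the span of the values of $\varphi$.

Next let $p$ be an odd prime and $P$ a non-abelian $p$-group of class two and exponent $p$. The number $\kappa(P)$ is the least $s$ such that some subgroup $S$ with $S\cap[P,P]=[S,S]$ and $|S/[S,S]|=p^{-s}|P/[P,P]|$ is a central product of two proper subgroups. The number $\lambda(P)$ is the least $s$ such that $P/N$ is a central product of two proper subgroups for some central subgroup $N$ of order $p^s$. If $\FF=\FF_p$ and the values of $\varphi$ span $U$, then Baer's group $P_\varphi$ is the set $V\times U$ with the product
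\[(v,u)(v',u')=\left(v+v',\,u+u'+\tfrac12\varphi(v,v')\right).\]
We use the following result of Li and Qiao~\cite[Section 2.2]{LQ20}.

\begin{proposition}\label{prop:LQ}
The values of $\kappa$ and $\lambda$ for $\varphi$ are equal to those for the associated matrix space and, when $P_\varphi$ is defined, to those for $P_\varphi$.
\end{proposition}

We call an alternating bilinear map $\psi$ on a space $T$ \emph{complete} if $\psi(y,y')\ne0$ whenever $y$ and $y'$ are linearly independent. The exterior product $y\wedge y'$ is complete. If $T$ is a finite extension of $\FF=\FF_q$, then the map
\begin{equation}\label{eq:complete}
\psi_T(y,y')=y\,y'^{\,q}-y^q\,y'
\end{equation}
is complete as well, since for $y\ne0$ it vanishes only if $y'/y\in\FF_q$. Complete maps play the role of cliques, which cannot be split by a small cut.

\begin{lemma}\label{lm:clique}
Let $\pi:V\to T$ be a surjective linear map, and suppose that $(v,v')\mapsto\psi(\pi v,\pi v')$ is a component of $\varphi$ for a complete map $\psi$. If $(W_1,W_2)$ is a separation of order less than $\frac12\dim T-1$, then $\pi(W_1)=0$ or $\pi(W_2)=0$.
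\end{lemma}

\begin{proof}
Let $c$ be the deficiency. The space $\pi(W_1)+\pi(W_2)$ has dimension at least $\dim T-c$, so we may assume that $\dim\pi(W_2)\ge(\dim T-c)/2$. Suppose that $\pi(W_1)$ contains a non-zero vector $y$. The kernel of $\psi(y,\cdot)$ is spanned by $y$. Hence the cut space has dimension at least $(\dim T-c)/2-1$, and the order is at least $\frac12\dim T-1$, a contradiction.
\end{proof}

\section{Separations of order one}\label{sec:np}

In this section, we prove the results for matrix spaces given by a basis.

\begin{proof}[Proof of Theorem~\ref{thm:minrank}]
Let $\rho=\mr(\cL)$. By adding zero rows and columns, we may assume that the matrices in $\cL$ have order $N\ge2\rho+2$. Set $V=\cL\oplus\FF^N$ and
\[\varphi\big((A,y),(A',y')\big)=(Ay'-A'y,\;y\wedge y').\]

Take $A\in\cL$ of rank $\rho$, and let $v=(A,0)$ and $W_1=\FF v$. The linear map $\varphi(v,\cdot)$ has rank $\rho$. If $W_2$ is a complement of $W_1$ in $V$, then the separation $(W_1,W_2)$ shows that $\lambda(\varphi)\le\rho$. If $W_2$ is a complement of $W_1$ in the kernel of $\varphi(v,\cdot)$, then it shows that $\kappa(\varphi)\le\rho$.

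It remains to prove that no separation $(W_1,W_2)$ has order less than $\rho$. Suppose that one does, and let $c$ be its deficiency. By Lemma~\ref{lm:clique}, we may assume that $W_2\subseteq\cL\oplus0$. The projection $Y_1$ of $W_1$ to $\FF^N$ then has codimension at most $c$. If $(A',0)$ is a non-zero vector of $W_2$, then $\dim A'Y_1\ge\rho-c$. So the cut space has dimension at least $\rho-c$, and the order is at least $\rho$, a contradiction.
\end{proof}

The hardness of finding matrices of small rank in linear families is well known, see e.g.~\cite{BFS99}. We recall the standard argument in the form that we need.

\begin{proof}[Proof of Corollary~\ref{cor:np}]
Consider a $3$-CNF formula with variables $x_1,x_2,\ldots$, and introduce a variable $x_0$ and a variable $y_j$ for each clause. Represent the literal $x_i$ by the linear form $x_0-x_i$ and its negation by $x_i$. If the literals of the $j$-th clause are represented by $l_1$, $l_2$ and $l_3$, impose the equations $x_0y_j=l_1l_2$ and $y_jl_3=0$. Also impose $z^2=x_0z$ for every variable $z$. A solution with $x_0=0$ is zero, and a solution with $x_0=1$ exists if and only if the formula is satisfiable.

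Replacing each quadratic monomial by the corresponding entry of a symmetric matrix turns these equations into linear ones. Let $\cL$ be their solution space; if it is zero, the formula is not satisfiable. A symmetric matrix of rank one is a multiple of $zz^T$ for a non-zero vector $z$. Hence $\mr(\cL)=1$ if and only if the formula is satisfiable. The space $\cL$ has a basis over the prime field, so Theorem~\ref{thm:minrank} yields NP-hardness over every field. Over a finite field, a separation is a certificate of polynomial size.

Finally, Guruswami, Ren and Tang~\cite[Theorem 1.2]{GRT26} proved the following: for every fixed finite field and every constant $\gamma$, no polynomial-time algorithm distinguishes $\mr(\cL)=1$ from $\mr(\cL)>\gamma$ unless $\mathrm{P}=\mathrm{NP}$. Together with Theorem~\ref{thm:minrank}, this gives the last assertion.
\end{proof}

\section{Short matrix programs}\label{sec:programs}

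From now on, $\FF=\FF_q$ is a fixed finite field. The goal of this section is to check a formula with $\nu$ clauses by $\nu^{o(1)}$ operations on matrices of order $\nu^{1/2+o(1)}$.

A \emph{program} of order $w$ and length $g$ defines a sequence $M_1,\ldots,M_g$ of $w\times w$ matrices. The matrix $M_1$ is the input. Each later matrix is a constant, or the sum or the product of two earlier ones. Constants are arbitrary matrices specified in the program.

Fix an integer $d\ge1$, and let $h=2^d$, $H=\{0,\ldots,h-1\}$ and $G=\ZZ_{2h}^d$. We index rows and columns by $G$, so that $w=2^{d(d+1)}$, and we write $E(x,y)$ for the matrix units. A \emph{word} is a function from $\Omega=G\times H^d$ to $\FF$; note that $|\Omega|=2^{d(2d+1)}$. The word $f$ is stored in the matrix
\[[f]=\sum_{(x,a)\in\Omega}f(x,a)\,E(x,x+a).\]
An operation is \emph{cheap} if it can be carried out by $h^{O(1)}$ steps of a program. Linear combinations of words and constant words are cheap.

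The space of $w\times w$ matrices is the $d$-th tensor power of the space of $2h\times2h$ matrices. A linear map on it is \emph{local} if it acts on one tensor factor and is the identity on the others. Every linear map on $2h\times2h$ matrices is a sum of at most $(2h)^4$ maps of the form $X\mapsto AXB$. Hence local maps are cheap, and so are compositions of $d$ local maps. In particular, for each coordinate $i$, we can cheaply erase $E(x,y)$ or change the pair $(x_i,y_i)$ according to any rule that depends only on this pair.

We first show that the pointwise product of words is cheap. That one matrix product contains almost quadratically many independent scalar products is a known phenomenon~\cite{Str87,CW90}. We use the version based on Behrend's spheres~\cite{Beh46} and the construction of Ruzsa and Szemer\'edi~\cite{RS78}. The point here is that the required masks and rearrangements are cheap too.

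\begin{lemma}\label{lm:product}
Computing $[ff']$ from $[f]$ and $[f']$ is cheap.
\end{lemma}

\begin{proof}
For $0\le j\le dh^2$, let $f_j$ be the word that agrees with $f$ at the points $(x,a)$ with $\|a\|^2=j$ and is zero elsewhere. We claim that computing all the matrices $[f_j]$ from $[f]$ is cheap. Let $f_{i,j}$ be defined in the same way by the condition $a_1^2+\cdots+a_i^2=j$. Then $f_{0,0}=f$ and $f_{d,j}=f_j$. The word $f_{i,j}$ is the sum over $\alpha\in H$ of the restrictions of $f_{i-1,j-\alpha^2}$ to the points with $a_i=\alpha$. Each restriction is a local map, and the claim follows.

Fix $j$. Using $d$ local maps, transform $[f'_j]$ into
\[Q=\sum_{(x,a)\in\Omega}f'_j(x,a)\,E(x+a,x+2a),\]
and compute the product $[f_j]\,Q$. Consider its entry at the position $(x,x+2a)$, where $a\in H^d$ and $\|a\|^2=j$. This entry is the sum of $f_j(x,a')f'_j(x'',a'')$ over all $a'$, $x''$ and $a''$ such that $x+a'=x''+a''$ and $x''+2a''=x+2a$. These conditions give $a'+a''=2a$ in $G$. The equality also holds over the integers, because all coordinates of both sides lie between $0$ and $2h-2$. A non-zero term has $\|a'\|^2=\|a''\|^2=j$, and so
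\[\|a'-a''\|^2=2\|a'\|^2+2\|a''\|^2-\|2a\|^2=0.\]
Thus $a'=a''=a$ and $x''=x$, and the entry is $f(x,a)f'(x,a)$.

Now apply $d$ local maps that move each position $(x,x+2a)$ with $a\in H^d$ to $(x,x+a)$ and erase all other positions. The result is $[u]$ for a word $u$ with $u_j=(ff')_j$. We compute $[u_j]$ as in the first paragraph, and we add these matrices over all $j$.
\end{proof}

\begin{lemma}\label{lm:permute}
For every permutation $\pi$ of $\Omega$, computing $[f\circ\pi]$ from $[f]$ is cheap.
\end{lemma}

\begin{proof}
Write all coordinates in binary, which identifies $\Omega$ with $\{0,1\}^D$ for $D=d(2d+1)$. The theorem of Bene\v{s}~\cite{Ben65} states that every permutation of $\{0,1\}^D$ is a composition of $2D-1$ permutations, each of which leaves all bits but one unchanged. Such a factorization can be found in time polynomial in $2^D$. So we may assume that $\pi$ changes only one bit. Let $\tau$ be the permutation that always flips this bit, and let $\chi$ be the indicator function of the points moved by $\pi$. Then
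\[f\circ\pi=f+\chi\cdot(f\circ\tau-f).\]
The map $[f]\mapsto[f\circ\tau]$ is given by a local map, and the product with the constant word $\chi$ is cheap by Lemma~\ref{lm:product}.
\end{proof}

\begin{lemma}\label{lm:program}
Given a $3$-CNF formula with $\nu$ clauses, one can construct in polynomial time a program of order $w\le\nu^{1/2}2^{O(\sqrt{\log\nu})}$ and length $g\le2^{O(\sqrt{\log\nu})}$, together with three of its matrices, such that the formula is satisfiable if and only if some input makes these three matrices zero.
\end{lemma}

\begin{proof}
Let $d\ge1$ be the least integer with $|\Omega|\ge3\nu$. Then $d=O(\sqrt{\log\nu})$ and $2^{(d-1)(2d-1)}<3\nu$, which gives $w\le\sqrt{3\nu}\,2^{3d}$. Assign distinct points of $\Omega$ to the $3\nu$ occurrences of literals. Let $\alpha$ be a permutation of $\Omega$ that cyclically permutes the occurrences of each variable, and let $\beta$ be one that cyclically permutes the three occurrences in each clause. Both permutations fix the unused points.

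The program starts by erasing all entries of the input outside the positions $(x,x+a)$ with $a\in H^d$. This takes $d$ local maps and yields $[f]$, where $f$ can be any word. Let $u$ be the word equal to $1-f$ at positive literals, to $f$ at negative literals, and to zero at unused points. It has the form $c_0+c_1f$ for constant words $c_0$ and $c_1$. The program computes the matrices of the three words
\[f\cdot f-f,\qquad f\circ\alpha-f\qquad\text{and}\qquad u\cdot(u\circ\beta)\cdot(u\circ\beta^2).\]
The first two words vanish if and only if $f$ takes values in $\{0,1\}$ and is constant on the occurrences of each variable. In that case, the third one vanishes if and only if the corresponding assignment satisfies every clause. By Lemmas~\ref{lm:product} and~\ref{lm:permute}, the length is $h^{O(1)}=2^{O(d)}$. The constants of the program are described explicitly in the proofs above and can be written down in polynomial time.
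\end{proof}

We finish by restating the lemma in terms of ranks. A \emph{strip system} with parameters $(t,w,r,\ell)$, where $w,r\le\ell$, consists of matrices $B_1,\ldots,B_t\in\FF^{r\times\ell}$ and $C_1,\ldots,C_t\in\FF^{w\times\ell}$. Its \emph{value} is the minimum over $M\in\FF^{w\times r}$ of the rank of
\[L(M)=\begin{pmatrix}MB_1+C_1\\ \vdots\\ MB_t+C_t\end{pmatrix}.\]
The value is at most $\ell$.

\begin{theorem}\label{thm:strips}
Given a $3$-CNF formula with $\nu$ clauses, one can construct in polynomial time a strip system with $t\le2^{O(\sqrt{\log\nu})}$ and $\ell\le\nu^{1/2}2^{O(\sqrt{\log\nu})}$ whose value is at least $\ell/2$, with equality if and only if the formula is satisfiable.
\end{theorem}

\begin{proof}
Take the program from Lemma~\ref{lm:program}, let $r=gw$, and regard $M=(M_1|\cdots|M_g)$ as an unknown $w\times r$ matrix. Each of the $g-1$ steps of the program, and each of the three conditions that a matrix is zero, can be written as an equation $PQ=R$. Here $P$, $Q$ and $R$ are $w\times w$ matrices of the form $MB+C$ with constant $B$ and $C$; we take $P=I$ unless the step is a product. Let $L(M)$ be the block-diagonal matrix with one block
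\[\begin{pmatrix}I&Q\\ P&R\end{pmatrix}\]
for each of the $g+2$ equations. The rank of such a block is $w+\rk(R-PQ)$. Set $t=2(g+2)$ and $\ell=tw$. Then $L(M)$ consists of $t$ strips of the required form. Its rank is at least $\ell/2$, with equality exactly when all the equations hold.
\end{proof}

\section{Connectivity from rank minimization}\label{sec:connectivity}

In this section, we realize the value of a strip system as the connectivity of an alternating map. Every separation of small order will determine a matrix $M$. We need the same matrix to appear in all $t$ strips, and we need it to be too expensive for a separation to break this agreement. Both properties come from linearized polynomials~\cite{Ore33}, through the root bound that underlies the rank-metric codes of Delsarte~\cite{Del78} and Gabidulin~\cite{Gab85}.

Fix a strip system with parameters $(t,w,r,\ell)$ and value $\rho\ge1$. Let $b$ be the least positive integer with
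\begin{equation}\label{eq:b}
b^2-b\ge(t+2)(\ell+1).
\end{equation}
Set $e=b^2$, so that $e=O(t\ell)$, and let $\KK=\FF_{q^e}$. Linearity and dimension always refer to $\FF$. We write $\langle\cdot,\cdot\rangle$ for the standard $\KK$-valued pairing on $\KK^b$, and we define a linear map $\Lambda:\KK\to\KK^b$ by
\[\Lambda x=\left(x,x^q,\ldots,x^{q^{b-1}}\right)^T.\]
Elements of $\FF^w$, $\FF^r$ and $\FF^\ell$ are row vectors.

\begin{lemma}\label{lm:linearized}
The following statements hold.
\begin{enumerate}
\item[(a)] If $s\in\KK^b$ is non-zero and $Z\subseteq\KK$ is a subspace of codimension at most $c$, then the space $\{\langle s,\Lambda z\rangle:z\in Z\}$ has dimension greater than $e-b-c$.
\item[(b)] There is a linear map $\gamma:\KK^b\to\FF^r$ such that every linear map from $\KK$ to $\FF^r$ has the form $x\mapsto\gamma(X\Lambda x)$ for some $X\in\KK^{b\times b}$.
\end{enumerate}
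\end{lemma}

\begin{proof}
The expression $\langle s,\Lambda z\rangle$ is a non-zero polynomial in $z$ of degree at most $q^{b-1}$. Its kernel therefore has dimension at most $b-1$, which gives (a).

For (b), fix a surjective linear map $\theta:\KK\to\FF^r$, index the coordinates of $\KK^b$ by $0,\ldots,b-1$, and set $\gamma(s)=\theta\big(\sum_j s_j^{q^{bj}}\big)$. Then
\[\gamma(X\Lambda x)=\theta\Big(\sum_{i,j=0}^{b-1}X_{ji}^{q^{bj}}\,x^{q^{i+bj}}\Big).\]
The numbers $i+bj$ take each value from $0$ to $e-1$ exactly once. Every linear map from $\KK$ to $\KK$ can be written as $x\mapsto\sum_{i<e}c_ix^{q^i}$ with $c_i\in\KK$. Hence the argument of $\theta$ ranges over all such maps.
\end{proof}

We now define the alternating map. Let $Y=\KK^t$, $Z=\KK$ and
\[V=Y\oplus Z\oplus(\KK^b)^{t+1}.\]
We write a vector $v\in V$ as $(y,z,s_0,s_1,\ldots,s_t)$ with $y=(y_1,\ldots,y_t)$, and we use primes for the coordinates of a second vector $v'$. Fix surjective linear maps $\eta:\KK\to\FF^w$ and $(\zeta_0,\zeta_1):\KK\to\FF\oplus\FF^\ell$, which exist by~\eqref{eq:b}. Define a linear map $R:V\to\FF^\ell$ by
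\[R(v)=\sum_{u=1}^t\big(\gamma(s_u)B_u+\eta(y_u)C_u\big),\]
and consider the bilinear maps
\begin{align*}
\beta_u(v,v')&=\langle s_u,\Lambda z'\rangle+\langle s_0,\Lambda y'_u\rangle\in\KK\qquad(u=1,\ldots,t),\\
\beta_*(v,v')&=\big(\zeta_0(z')R(v),\;R(v)\zeta_1(z')^T\big)\in\FF^\ell\oplus\FF.
\end{align*}
For $u\in\{1,\ldots,t,*\}$, let $\varphi_u(v,v')=\beta_u(v,v')-\beta_u(v',v)$. Identify $Y$ linearly with $\FF_{q^{te}}$, and let $\psi_Y$ and $\psi_Z$ be the complete maps from~\eqref{eq:complete}. Finally, set
\[\varphi(v,v')=\big(\psi_Y(y,y'),\,\psi_Z(z,z'),\,\varphi_1(v,v'),\ldots,\varphi_t(v,v'),\,\varphi_*(v,v')\big).\]
This map is alternating. The dimensions of $V$ and of the target space $U$ are
\begin{equation}\label{eq:dims}
\dim V=(t+1)(b+1)e\qquad\text{and}\qquad\dim U=(2t+1)e+\ell+1.
\end{equation}
If $z=0$ and $y'=0$, then the first two components of $\varphi(v,v')$ vanish, and the others are
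\begin{equation}\label{eq:cross}
\varphi_u(v,v')=\langle s_u,\Lambda z'\rangle-\langle s'_0,\Lambda y_u\rangle
\qquad\text{and}\qquad\varphi_*(v,v')=\beta_*(v,v').
\end{equation}

We start the analysis with the upper bounds.

\begin{lemma}\label{lm:upper}
There is a separation with zero cut space and deficiency $\rho$, and there is a separation with deficiency zero whose cut space has dimension at most $\rho+1$.
\end{lemma}

\begin{proof}
Choose $M$ with $\rk L(M)=\rho$. By Lemma~\ref{lm:linearized}(b), there is a matrix $X$ with $\gamma(X\Lambda x)=\eta(x)M$ for all $x\in\KK$. Let
\begin{align*}
W_1&=\{v\in V:\ z=0\text{ and }s_u=X\Lambda y_u\text{ for }u=1,\ldots,t\},\\
W_2&=\{v\in V:\ y=0\text{ and }s_0=X^T\Lambda z\}.
\end{align*}
These spaces intersect trivially, and their dimensions are $te+be$ and $e+tbe$. So $V=W_1\oplus W_2$. Since $\langle X\Lambda y_u,\Lambda z'\rangle=\langle X^T\Lambda z',\Lambda y_u\rangle$, it follows from~\eqref{eq:cross} that all the listed components of $\varphi$ except $\varphi_*$ vanish on $W_1\times W_2$. For $v\in W_1$, we have
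\[R(v)=\sum_{u=1}^t\eta(y_u)(MB_u+C_u).\]
Thus $R(W_1)$ is the row space of $L(M)$ and has dimension $\rho$. The values of $\varphi_*$ on $W_1\times W_2$ lie in $R(W_1)\oplus\FF$, so $(W_1,W_2)$ is the second separation in the statement. The first one is $(W_1\cap\ker R,\,W_2)$.
\end{proof}

The next lemma is the core of the reduction. It shows that in any separation of small order, one side expresses all of $s_1,\ldots,s_t$ through the same linear map.

\begin{lemma}\label{lm:structure}
Let $(W_1,W_2)$ be a separation with deficiency $c$ and order at most $\ell+1$. After possibly exchanging $W_1$ and $W_2$, the following statements hold.
\begin{enumerate}
\item[(a)] Every $v\in W_1$ has $z=0$, and every $v'\in W_2$ has $y'=0$.
\item[(b)] If $Y_1$ is the projection of $W_1$ to $Y$ and $Z_2$ is the projection of $W_2$ to $Z$, then $\dim Y/Y_1+\dim Z/Z_2\le c$.
\item[(c)] There is a linear map $\sigma:\KK\to\KK^b$ such that $s_u=\sigma(y_u)$ for all $v\in W_1$ and all $u=1,\ldots,t$.
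\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\subseteq\KK$ be the span of the values of $\varphi_1,\ldots,\varphi_t$ on $W_1\times W_2$. It is the sum of $t$ projections of the cut space. Hence $c+\dim J\le t(\ell+1)$, and~\eqref{eq:b} gives $\dim J\le e-b-c$. Lemma~\ref{lm:linearized}(a) now implies the following.
\begin{itemize}
\item[$(\dagger)$] If $s\in\KK^b$ and $\langle s,\Lambda x\rangle\in J$ for all $x$ in a subspace of $\KK$ of codimension at most $c$, then $s=0$.
\end{itemize}

By~\eqref{eq:b}, we also have $\ell+1<e/2-1$. So Lemma~\ref{lm:clique} applies to both $Y$ and $Z$: one of the spaces $W_1$ and $W_2$ has zero projection to $Y$, and one of them has zero projection to $Z$. We claim that these cannot be the same space. Suppose that both projections of $W_2$ are zero. Then the projection of $W_1$ to $Y\oplus Z$ has codimension at most $c$. Let $v'\in W_2$. For every $v\in W_1$ and every $u$, we have
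\[-\varphi_u(v,v')=\langle s'_u,\Lambda z\rangle+\langle s'_0,\Lambda y_u\rangle\in J.\]
As $v$ ranges over the vectors of $W_1$ with $y=0$, the coordinate $z$ ranges over a subspace of $\KK$ of codimension at most $c$. By $(\dagger)$, we get $s'_u=0$ for $u=1,\ldots,t$. The coordinate $y_1$ of the vectors of $W_1$ also ranges over a subspace of codimension at most $c$, so $s'_0=0$ as well. Hence $W_2=0$, which is impossible. The case of $W_1$ is symmetric. This proves (a).

The projection of $W_1+W_2$ to $Y\oplus Z$ is now $Y_1\oplus Z_2$, and its codimension is at most $c$. This proves (b).

To prove (c), consider the subspace
\[T=\left\{(x,s)\in\KK\oplus\KK^b:\ \langle s,\Lambda z'\rangle-\langle s'_0,\Lambda x\rangle\in J\text{ for all }v'\in W_2\right\}.\]
By~\eqref{eq:cross}, it contains $(y_u,s_u)$ for all $v\in W_1$ and all $u=1,\ldots,t$. If $(0,s)\in T$, then $\langle s,\Lambda z'\rangle\in J$ for all $z'\in Z_2$, and so $s=0$ by (b) and $(\dagger)$. Therefore $T$ is the graph of a linear map defined on a subspace of $\KK$. Any linear extension of this map to $\KK$ can serve as $\sigma$.
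\end{proof}

We can now determine both parameters exactly.

\begin{theorem}\label{thm:exact}
The map $\varphi$ satisfies $\kappa(\varphi)=\rho$ and $\lambda(\varphi)=\rho+1$.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemma~\ref{lm:upper}. Since $\rho\le\ell$, a separation $(W_1,W_2)$ attaining either parameter has order at most $\ell+1$. Let $c$ be its deficiency, and let $Y_1$, $Z_2$ and $\sigma$ be as in Lemma~\ref{lm:structure}. Define a linear map $\widetilde R:Y\to\FF^\ell$ by
\[\widetilde R(y)=\sum_{u=1}^t\big(\gamma(\sigma(y_u))B_u+\eta(y_u)C_u\big).\]
Then $R(v)=\widetilde R(y)$ for every $v\in W_1$. Let $\iota:\FF^w\to\KK$ be a linear right inverse of $\eta$, and let $M$ be the $w\times r$ matrix with $xM=\gamma(\sigma(\iota x))$ for all $x\in\FF^w$. Then
\[\widetilde R(\iota x_1,\ldots,\iota x_t)=\sum_{u=1}^t x_u(MB_u+C_u).\]
So the image of $\widetilde R$ contains the row space of $L(M)$, and $\rk\widetilde R\ge\rho$. By~\eqref{eq:cross}, the values of $\varphi_*$ on $W_1\times W_2$ are exactly the vectors
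\begin{equation}\label{eq:readout}
\big(\zeta_0(z)\widetilde R(y),\;\widetilde R(y)\zeta_1(z)^T\big)\qquad\text{with }y\in Y_1\text{ and }z\in Z_2.
\end{equation}

Suppose first that the cut space is zero. Since $\zeta_1$ is surjective, the bilinear form $\widetilde R(y)\zeta_1(z)^T$ on $Y\times Z$ has the same rank as $\widetilde R$. It vanishes on $Y_1\times Z_2$, so its rank is at most $\dim Y/Y_1+\dim Z/Z_2\le c$. Hence $c\ge\rho$, which shows that $\kappa(\varphi)\ge\rho$.

Suppose next that $c=0$. Then $Y_1=Y$ and $Z_2=Z$. Taking $z$ with $\zeta_0(z)=1$ and $\zeta_1(z)=0$ in~\eqref{eq:readout}, we obtain all vectors $(\widetilde R(y),0)$. Since $\widetilde R\ne0$, we also obtain the vector $(0,1)$ for a suitable $y$ and a suitable $z$ with $\zeta_0(z)=0$. The cut space therefore has dimension at least $\rho+1$, which shows that $\lambda(\varphi)\ge\rho+1$.
\end{proof}

It remains to combine the two reductions.

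\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct the strip system from Theorem~\ref{thm:strips}, and set $k=\ell/2$. Its value lies between $k$ and $2k$, and it is equal to $k$ if and only if the formula is satisfiable. Let $\cA$ be the matrix space associated with the map $\varphi$ built from this system. Since $q$ is fixed, the fields $\FF_{q^e}$ and $\FF_{q^{te}}$ can be constructed in deterministic time polynomial in $te$~\cite{Sho90}. So a basis of $\cA$ can be computed in polynomial time. Theorem~\ref{thm:exact} and Proposition~\ref{prop:LQ} give the assertions about $\kappa(\cA)$ and $\lambda(\cA)$. Finally, $e=O(t\ell)$ and $b=\sqrt e$, so~\eqref{eq:dims} yields
\[n=O\big(t^{5/2}\ell^{3/2}\big)\le\nu^{3/4}2^{O(\sqrt{\log\nu})}
\qquad\text{and}\qquad
m=O(t^2\ell)\le\nu^{1/2}2^{O(\sqrt{\log\nu})}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
The space $\cA$ from Theorem~\ref{thm:main} satisfies $n+m\le\nu^{3/4+o(1)}$, and hence $(n+m)^{4/3-\varepsilon}=o(\nu)$. Each of $\kappa(\cA)$ and $\lambda(\cA)$ determines whether the formula is satisfiable. So an algorithm as in the first item would solve 3-SAT in time $2^{o(\nu)}$.

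For the second item, take $q=p$. Let $P$ be Baer's group of the alternating map given by a basis of $\cA$. It has order $p^{n+m}$, and its multiplication table can be written down in time $p^{O(n+m)}=2^{o(\nu)}$. By Proposition~\ref{prop:LQ}, we have $\kappa(P)=\kappa(\cA)$ and $\lambda(P)=\lambda(\cA)$. Since
\[|P|^{O((\log|P|)^{1/3-\varepsilon})}=2^{O((n+m)^{4/3-\varepsilon})}=2^{o(\nu)},\]
an algorithm as in the second item would also contradict ETH.
\end{proof}

\end{document}
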